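\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Convergence to stationary states]{Convergence to stationary states for quadratic diffusion equations with long-range attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the aggregation equation with quadratic diffusion and a bounded attractive kernel. A steady state is known to exist, and to be unique up to translations, when the diffusion constant is smaller than the mass of the kernel. We prove that in one dimension it attracts every solution with finite energy and second moment. No symmetry or smallness of the data and no condition on the tail of the kernel are needed, and the same holds for all diffusion exponents $m>2$. This disproves a conjecture of Di Francesco and Jaafra. The proof rests on a new Lyapunov functional which controls the first moment. In higher dimensions we show that the energy of every solution becomes negative, so that no solution decays, and that radial solutions converge to the steady state under a mild decay condition on the kernel.
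\end{abstract}

\maketitle

\section{Introduction}

Populations whose members attract each other at a distance and avoid crowding are often described by the equation
\begin{equation}\label{eq:intro}
\partial_t\rho=\dive\big(\rho\nabla(\e\rho-G*\rho)\big)\qquad\text{on }\Rd,
\end{equation}
where $\e>0$ and $G$ is a positive, bounded, radially decreasing kernel. It is the Wasserstein gradient flow \cite{AGS} of the energy
\[
E[\rho]=\frac\e2\int\rho^2\,dx-\frac12\int\rho\,G*\rho\,dx.
\]

The stationary problem is well understood. By the work of Bedrossian \cite{Bed} and of Burger, Di Francesco and Franek \cite{BDF}, steady states exist exactly when $\e<\|G\|_{L^1}$. The main theorem of \cite{BDF} states that for $d=1$ the steady state of unit mass is unique up to translations, and that it is a symmetric, compactly supported minimizer of $E$. Radial symmetry in all dimensions was proved in \cite{CHVY}, and uniqueness in \cite{Kaib}. For a diffusion term $\Delta\rho^m$, Delgadino, Yan and Yao \cite{DYY} showed that uniqueness holds for $m\ge2$ and can fail for $1<m<2$.

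Much less is known about the evolution. Since $G$ is bounded, the energy does not prevent mass from escaping to infinity. For \eqref{eq:intro} with $d=1$, Di Francesco and Jaafra \cite{DJ} proved that solutions decay when $\e\ge\|G\|_{L^1}$, and that the steady state is locally stable when its support lies well inside the region where $G$ is concave. They conjectured that for $\e<\|G\|_{L^1}$ widely spread initial data also decay to zero. The closest earlier result to ours is due to Shu \cite{Shu1}. For $d=1$ and $m>2$ he proved convergence of the energy to its minimum, with an algebraic rate. He assumed even, compactly supported data with energy below a threshold, and a force bounded below by $c(1+|x|)^{-\alpha}$ with $\alpha<m$. He also proved tightness of radial solutions in the plane under structural conditions on the kernel \cite{Shu2}. Recently Deng \cite{Deng} obtained exponential convergence for $d=1$, $m>2$ and kernels that grow at infinity. To our knowledge it has remained open, even for $d=1$, whether the steady state of \cite{BDF} attracts all solutions.

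The main result of this paper is that it does. For $\e<\|G\|_{L^1}$ we prove the following.
\begin{itemize}
\item If $d=1$, every solution converges to a translate of the steady state. This also holds for every $m>2$ and every $\e>0$ (Theorem \ref{thm:main}).
\item In every dimension, the energy of every solution becomes negative in finite time, and a fixed amount of mass stays in some ball of fixed radius (Theorem \ref{thm:nodecay}).
\item If $d\ge2$, $G$ is smooth away from the origin and $|\nabla G|=O(|x|^{-p-1})$ for some $p>d$, then radial solutions converge to the steady state (Theorem \ref{thm:radial}).
\end{itemize}
The first statement disproves the conjecture of \cite{DJ}. By the results quoted above, its range of $\e$ and $m$ cannot be enlarged. We do not prove convergence of non-radial solutions for $d\ge2$, and we obtain no rates. For $d=1$ we do not identify the limiting translation; see Remark \ref{rem:open}.

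Our main tool is the \emph{stress}, that is, the pressure at a point minus the total attraction between the masses on its two sides. The attraction is monotone in $\rho$. A touching argument, in the spirit of the classical sweeping principle, therefore shows that every interval of a certain length contains a point of nonpositive stress. From this we deduce that $\iint\Phi(x-y)\rho(x)\rho(y)\,dxdy+CE[\rho]$ is nonincreasing, for a convex $\Phi$ which vanishes near the origin and grows linearly. Convex test functions that are flat on the bulk of the solution were used in \cite{Shu1}. There they are centered at the origin, and symmetry and the energy threshold keep the bulk in place. The touching argument also gives a short new proof of uniqueness for $d=1$.

Section \ref{sec:prelim} contains the assumptions and two basic lemmas. Section \ref{sec:multi} deals with general dimensions. Section \ref{sec:one}, which is independent of Section \ref{sec:multi}, proves the main theorem.

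\section{Preliminaries}\label{sec:prelim}

We consider
\begin{equation}\label{eq:evo}
\partial_t\rho=\Delta P(\rho)-\dive(\rho\,\nabla G*\rho),\qquad P(s)=\frac\e m s^m,
\end{equation}
which is \eqref{eq:intro} for $m=2$. Its energy is
\[
E[\rho]=\frac1{m-1}\int P(\rho)\,dx-\frac12\int\rho\,G*\rho\,dx.
\]

\textbf{Assumptions.} Throughout the paper $G(x)=g(|x|)$, where
\begin{enumerate}
\item[(G1)] $g$ is Lipschitz on $[0,\infty)$ and $C^1$ on $(0,\infty)$,
\item[(G2)] $\gamma:=-g'>0$ on $(0,\infty)$, and $g(r)\to0$ as $r\to\infty$.
\end{enumerate}
The parameters satisfy
\begin{equation}\label{eq:range}
m>2,\qquad\text{or}\qquad m=2\ \text{ and }\ \e<\|G\|_{L^1}\le\infty.
\end{equation}

Let $\pp$ be the set of probability densities on $\Rd$. A \emph{steady state} is a $\rho\in\pp$ with $P(\rho)\in W^{1,1}_{\rm loc}$ and $\nabla P(\rho)=\rho\,\nabla G*\rho$. A \emph{solution} is a narrowly continuous curve $\rho:[0,\infty)\to\pp\cap L^m$ such that $\rho_0=\rho(0)$ has finite second moment, $P(\rho(t))\in W^{1,1}$ for a.e.\ $t$,
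\begin{equation}\label{eq:flux}
\partial_t\rho+\dive(\rho v)=0,\qquad \rho v=-\nabla P(\rho)+\rho\,\nabla G*\rho,
\end{equation}
and
\begin{equation}\label{eq:energy}
E[\rho(t)]+\int_s^tD\,d\tau\le E[\rho(s)]\quad\text{for }0\le s\le t,\qquad D:=\int\rho|v|^2dx.
\end{equation}
When $D^2G$ is bounded, the gradient flow solutions of \cite{AGS} (see \cite[Theorem 2.1]{BDF}) have these properties and exist for all such $\rho_0$. We never use uniqueness of solutions.

Since $E\ge-g(0)/2$, every solution satisfies
\begin{equation}\label{eq:apriori}
\int_0^\infty D\,dt<\infty,\qquad \sup_t\|\rho(t)\|_{L^m}<\infty.
\end{equation}
We use the standard consequences of the continuity equation. We have $\frac d{dt}\int\phi\rho=\int\nabla\phi\cdot\rho v$ whenever $|\nabla\phi|\le C(1+|x|)$, and similarly for $\rho\otimes\rho$. Moreover $W_1(\rho(s),\rho(t))\le\int_s^t\sqrt D$, and the center of mass is conserved.

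The first lemma reduces convergence to tightness.

\begin{lemma}\label{lem:compact}
Let $\rho$ be a solution, let $t_n\to\infty$, and let $\{\rho(t_n)\}$ be tight. Then a subsequence converges in $L^1\cap L^m$ to a steady state $\rho_*$, and $E[\rho(t)]\to E[\rho_*]$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} there are $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$, and $W_1(\rho(s_n),\rho(t_n))\to0$. By \eqref{eq:flux}, $P(\rho(s_n))$ is bounded in $W^{1,1}$. Hence it is bounded in $L^q$ for some $q>1$, and a subsequence converges a.e. By tightness and interpolation, $\rho(s_n)\to\rho_*$ in $L^1\cap L^m$. Since $\rho v\to0$ in $L^1$ at the times $s_n$, the limit is a steady state. The energy is monotone, so $E[\rho(t)]\to E[\rho_*]$.

Now $\rho(t_n)\to\rho_*$ narrowly, so the interaction energies converge, and therefore so do the $L^m$ norms. This gives strong convergence in $L^m$ and, by tightness, in $L^1$.
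\end{proof}

For a bounded measurable $\kappa\ge0$ on $(0,\infty)$ and $f\in L^1_+(\R)$ we define the attraction across $x$ by
\[
A_\kappa[f](x)=\iint_{y<x<z}\kappa(z-y)f(y)f(z)\,dydz=\int_0^\infty\kappa(r)\int_{x-r}^xf(y)f(y+r)\,dy\,dr.
\]

\begin{lemma}[Touching lemma]\label{lem:touch}
Assume that $\int_0^\infty r\kappa\,dr$ is positive if $m>2$, and larger than $\e/2$ if $m=2$. Then there is $L>0$ with the following property. If $I$ is a closed interval of length $L$ and $f\ge0$ is continuous on $I$ with $\int_If\le1$, then
\[
P(f(y))\le A_\kappa[f1_I](y)\qquad\text{for some }y\in I.
\]
For $m=2$ the condition $\int_If\le1$ is not needed.
\end{lemma}

\begin{proof}
Choose $b$ such that $a:=\int_0^br\kappa\,dr$ is positive, and larger than $\e/2$ if $m=2$. For $\Lambda>2b$ let $\psi(x)=(\Lambda-|x|)_+^2$. We claim that
\begin{equation}\label{eq:sub}
\int_{x-r}^x\psi(y)\psi(y+r)\,dy\ge(1-2b/\Lambda)^4\,r\,\psi(x)^2\qquad\text{for }0<r\le b,\ |x|<\Lambda.
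\end{equation}
For $|x|\le b$ this holds because $(\Lambda-2b)^2\le\psi\le\Lambda^2$ on $[-2b,2b]$. For $|x|>b$ put $\xi=\Lambda-|x|$. The integral equals
\[
\int_{\xi-r}^\xi s_+^2(s+r)^2ds=
\begin{cases}
r\xi^4+r^5/30,& r\le\xi,\\
r\xi^4+\xi^3\,(\xi^2/5-r\xi/2+r^2/3),& r\ge\xi.
\end{cases}
\]
The quadratic form in the last line is positive definite, so \eqref{eq:sub} follows. Thus $A_\kappa[\psi]\ge a'\psi^2$ with $a'=(1-2b/\Lambda)^4a$.

Let $L=2\Lambda$ and $I=[-\Lambda,\Lambda]$. If $f$ has a zero in $I$, we take that point as $y$. Otherwise $f/\psi$ attains its minimum $t>0$ at an interior point $y$, and
\[
A_\kappa[f1_I](y)\ge t^2A_\kappa[\psi](y)\ge a'f(y)^2.
\]
If $m=2$, we take $\Lambda$ so large that $a'\ge\e/2$. If $m>2$, then $t\int\psi\le1$ gives $f(y)\le3/(2\Lambda)$, and again $P(f(y))\le a'f(y)^2$ once $\Lambda$ is large.
\end{proof}

\section{Large time behavior in multiple dimensions}\label{sec:multi}

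In this section $m=2$ and $\e<\|G\|_{L^1}<\infty$. We write
\[
u=G*\rho,\qquad\mu=\e\rho-u,
\]
so that $2E[\rho]=\int\rho\mu$ and $v=-\nabla\mu$ on $\{\rho>0\}$.

\subsection{Non existence of decaying solutions}

We first show that a density which is locally almost at rest has negative local energy.

\begin{lemma}\label{lem:local}
There are $\ell,\theta,C>0$ with the following property. Let $\rho\in\pp$ with $\rho^2\in W^{1,1}$, let $B=B(z,\ell)$, and set
\[
n(z)=\int_B\rho,\qquad U(z)=\sup_Bu,\qquad J(z)=\int_B\rho|v|.
\]
Then for all $\delta\in(0,1]$
\begin{equation}\label{eq:local}
\int_B\rho\mu+\theta n^2\le C\delta^{-2}J+C\delta U^2,\qquad\int_B\rho^2\le CJ+CU^2.
\end{equation}
Moreover $U\le\widetilde G*n$, where $\widetilde G(x)=|B|^{-1}g((|x|-2\ell)_+)\in L^1$.
\end{lemma}

\begin{proof}
The last claim follows from $u(x)=|B|^{-1}\int\!\int_{B(z',\ell)}G(x-y)\rho(y)\,dy\,dz'$. To prove \eqref{eq:local} we may assume $n>0$.

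The top eigenvalue $\lambda$ of convolution with $G$ on $L^2(B)$ is at least $|B|^{-1}\iint_{B\times B}G(x-y)$, which tends to $\|G\|_{L^1}$ as $\ell\to\infty$. Fix $\ell$ with $\lambda>\e$. Since $G>0$, there is an eigenfunction with $0<c_0\le\psi\le1$ on $B$. Extended by zero, it satisfies $G*\psi\ge\lambda\psi$ on $\Rd$. Hence
\[
\int\psi\mu=\int\rho\,(\e\psi-G*\psi)\le-(\lambda-\e)c_0n.
\]
Let $\theta=\frac12\min\{g(2\ell),(\lambda-\e)c_0/|B|\}$, let $F=(\mu+\theta n)_+$ on $B$, and let $Z=\{F=0\}\subset B$. Then $\int\psi(\mu+\theta n)\le-cn$, while $\mu\ge-U$ on $B$. It follows that $|Z|\ge cn/U$.

On $B$ we have $u\ge2\theta n$, so $F\le\e\rho$. Therefore $F^2\in W^{1,1}(B)$ and $|\nabla F^2|=2F|v|\le2\e\rho|v|$. If $\bar F$ is a median of $F$, the Poincar\'e inequality gives $\int_B|F^2-\bar F^2|\le CJ$. In particular $|Z|\bar F^2\le CJ$. Also $\bar F\le2|B|^{-1}\int_BF\le Cn$. We use the first bound if $n\ge\delta U$ and the second one otherwise, and obtain
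\[
\int_BF^2\le C\delta^{-1}J+C\delta^2U^2.
\]
Since $\e\rho\le F+U$, the choice $\delta=1$ gives the second inequality in \eqref{eq:local}. The first one follows from
\[
\int_B\rho\mu+\theta n^2\le\int_B\rho F\le\frac1\e\int_B(F^2+UF)\le\frac C\delta\int_BF^2+C\delta U^2.\qedhere
\]
\end{proof}

\begin{thm}[No decay]\label{thm:nodecay}
Let $d\ge1$, $m=2$ and $\e<\|G\|_{L^1}<\infty$. For every solution there are $t_0,r_0,c>0$ such that
\[
E[\rho(t)]\le-c\qquad\text{and}\qquad\sup_{x\in\Rd}\int_{B(x,r_0)}\rho(t)\ge c\qquad\text{for all }t\ge t_0.
\]
In particular $\rho(t)$ does not tend to zero in any $L^q$ with $1<q\le\infty$.
\end{thm}

\begin{proof}
We integrate \eqref{eq:local} in $z$, use $\|U\|_{L^2}\le C\|n\|_{L^2}$, and take $\delta$ small. This gives
\[
E[\rho]+c\|\rho\|_{L^2}^2\le C\int\rho|v|\le C\sqrt D\qquad\text{for a.e. }t.
\]
Suppose that $E[\rho(t)]\ge0$ for all $t$. Then $E\le\frac\e2\|\rho\|_{L^2}^2\le C\sqrt D$. So $E'\le-cE^2$ a.e., and $E[\rho(t)]\le C/t$. Consequently
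\begin{equation}\label{eq:dyadic}
\int_T^{2T}\|\rho\|_{L^2}^2\,dt\le C\Big(T\int_T^{2T}D\,dt\Big)^{1/2}\le C\qquad\text{for all }T>0.
\end{equation}
The second moment $M_2(t)$ satisfies
\[
M_2'=d\e\|\rho\|_{L^2}^2-\iint|x-y|\,\gamma(|x-y|)\rho(x)\rho(y)\,dxdy\le d\e\|\rho\|_{L^2}^2,
\]
so $M_2(t)\le C\log(2+t)$. Half of the mass lies in $B(0,\sqrt{2M_2})$, whence $\|\rho(t)\|_{L^2}^2\ge c\,(\log(2+t))^{-d/2}$. This contradicts \eqref{eq:dyadic}.

Thus $E[\rho(t_0)]=-e<0$ for some $t_0$, and $\sup u\ge\int\rho u\ge2e$ for $t\ge t_0$. Choose $r_0$ with $g(r_0)\le e$. The claim follows from $u(x)\le g(0)\int_{B(x,r_0)}\rho+g(r_0)$.
\end{proof}

\subsection{Convergence of radial solutions}

We now let $d\ge2$ and assume in addition that
\begin{enumerate}
\item[(G3)] $g\in C^\infty(0,\infty)$ and $\gamma(r)\le C(1+r)^{-p-1}$ for some $p>d$.
\end{enumerate}
We may take $p<d+1$. Smoothness is needed only to quote the following result.

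\begin{thm}[{\cite{Bed,BDF} and \cite[Theorem 1.1]{DYY}}]\label{thm:known}
The energy has a radial minimizer $\rho_\infty$ on $\pp\cap L^2$. It is a steady state, and $E[\rho_\infty]<0$. Every bounded steady state is a translate of $\rho_\infty$.
\end{thm}

Every steady state is Lipschitz, and hence bounded, because $|\nabla\sqrt{\rho^2+\eta}|\le\|\nabla G\|_{L^\infty}/\e$ for all $\eta>0$.

Let $\rho$ be a radial solution which is bounded on $[0,T]\times\Rd$ for every $T$. Write $\jap x=1+|x|$ and $k=\jap x^{-p}$. For $R\ge2$ set
\[
w=\min\{\jap x,R\}^p,\qquad\phi(x)=\int_0^{|x|}s\,w(s)\,ds,\qquad\|h\|_w^2=\int wh^2,\qquad N=\|\rho\|_w^2.
\]
In this subsection constants do not depend on $R$ or $t$.

We collect some elementary facts. We have $|\nabla w|\le pw/\jap x$ and $cw|x|^2\le\phi\le\frac12R^p|x|^2$. Moreover
\begin{equation}\label{eq:split}
\begin{aligned}
&w(x)\simeq w(y),\quad|w(x)-w(y)|\le C\,\frac{w(x)}{\jap x}\,|x-y|&&\text{if }|x-y|\le\jap x/2,\\
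&w(x)+w(y)\le C\jap{x-y}^p,\quad k(x-y)\le Ck(x)&&\text{otherwise.}
\end{aligned}
\end{equation}
Let $0\le K\le Ck$ and $h\ge0$. We split $K*h$ according to \eqref{eq:split} and use $\int wk^2\le\int k<\infty$. Young's inequality then gives
\begin{equation}\label{eq:young}
\|K*h\|_w\le C\|K\|_{L^1}\|h\|_w+C\|h\|_{L^1}.
\end{equation}
For all $\alpha,\eta>0$ and $j=1,2$ we have
\begin{equation}\label{eq:absorb}
\jap x^{-\alpha}w^j\le\eta w^j+C_\eta.
\end{equation}
Finally let $\bar u=k*\rho$. Radial symmetry implies $n(z)\le C\jap z^{1-d}$. Splitting $\bar u\le Ck*n$ according to \eqref{eq:split}, we get
\begin{equation}\label{eq:ubar}
u+|\nabla u|\le C\bar u\le C\jap x^{1-d}.
\end{equation}
By \eqref{eq:young} and \eqref{eq:apriori} we also have $\int w\rho\bar u\le CN+C$ and $\int\rho(\rho+\bar u)\le C$.

The next lemma expresses the fact that large spherical shells are under tension.

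\begin{lemma}\label{lem:virial}
For a.e.\ $t$ we have $\displaystyle\frac d{dt}\int\phi\rho\le C\int w\rho|v|-cN+C$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weighted energy density.} Multiply \eqref{eq:local} by $w(z)$ and integrate. By \eqref{eq:young}, $\|U\|_w^2\le C\|n\|_w^2+C$. Taking $\delta$ small, we find
\[
\int(w*1_{B(0,\ell)})\,\rho\mu+cN\le C\int w\rho|v|+C.
\]
The weight $w*1_{B(0,\ell)}$ differs from $|B|w$ by at most $Cw/\jap x$. So \eqref{eq:absorb} yields
\begin{equation}\label{eq:step1}
\int w\rho\mu\le C\int w\rho|v|-cN+C.
\end{equation}

\emph{Step 2: radial and tangential stress.} Let $r=|x|$, $s=|y|$, and let $\vartheta$ be the angle between $x$ and $y$. For a Lipschitz function $f$ with $f(0)=0$ and $V(x)=f(r)x/r$ we have
\[
(x-y)\cdot(V(x)-V(y))=(f(r)-f(s))(r-s)+(f(r)s+f(s)r)(1-\cos\vartheta).
\]
Integrating the pressure term by parts and symmetrizing the attraction term, we obtain
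\begin{equation}\label{eq:decomp}
\int\rho v\cdot V=\int_0^\infty f'(a)S(a)\,da+\int\frac{f(r)}r\,\rho\,\Big(\frac{(d-1)\e}2\rho-\tau\Big)dx,
\end{equation}
where
\begin{align*}
S(a)&=\frac\e2|\partial B_a|\,\rho(a)^2-\iint_{s<a<r}\frac{\gamma(|x-y|)}{|x-y|}(r-s)\rho(x)\rho(y)\,dxdy,\\
\tau(x)&=\int\frac{\gamma(|x-y|)}{|x-y|}\,rs(1-\cos\vartheta)\rho(y)\,dy.
\end{align*}
Here $0\le\tau\le C\bar u$. The functions $\rho$ and $S$ are continuous in $a>0$, because $\rho^2\in W^{1,1}$ is radial. The left side of \eqref{eq:decomp} equals $\frac d{dt}\int\phi\rho$ for $f=rw$, and then $0\le f'\le Cw$.

\emph{Step 3: the tangential term.} Let $G_b=(G-g(b))_+$. We have
\[
\frac{\gamma(|x-y|)}{|x-y|}\,rs(1-\cos\vartheta)=-\tan\frac\vartheta2\;\partial_\vartheta G(x-y)\ge-\tan\frac\vartheta2\;\partial_\vartheta G_b(x-y).
\]
For $r>b$ we integrate by parts in $\vartheta$ against $\sin^{d-2}\vartheta\,d\vartheta$. As $\rho$ is radial, this gives
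\[
\tau(x)\ge\int G_b(x-y)\,\frac{1+(d-2)\cos\vartheta}{1+\cos\vartheta}\,\rho(y)\,dy.
\]
On the support of $G_b(x-y)$ the angle $\vartheta$ tends to zero uniformly as $r\to\infty$. Hence, given $\eta>0$, we have $\tau\ge\frac{d-1}2(1-\eta)\,G_b*\rho$ outside a fixed ball. The kernel $K=G-(1-\eta)G_b$ has arbitrarily small $L^1$ norm if $b$ is large and $\eta$ is small. By \eqref{eq:young}, for every $\eta'>0$,
\begin{equation}\label{eq:step3}
\int w\rho\Big(\frac{(d-1)\e}2\rho-\tau\Big)\le\frac{d-1}2\int w\rho\mu+\eta'N+C_{\eta'}.
\end{equation}

\emph{Step 4: the radial term.} For $b>0$ and $0<\eta<1$ define
\[
\kappa(h)=(1-\eta)\,1_{\{h\le b\}}\int_{\{\xi\in\R^{d-1}:\,|\xi|\le b\}}\frac{\gamma(\sqrt{h^2+|\xi|^2})}{\sqrt{h^2+|\xi|^2}}\,h\,d\xi.
\]
As $b\to\infty$ and $\eta\to0$, the number $2\int_0^\infty h\kappa\,dh$ tends to $-\int z_1\partial_1G\,dz=\|G\|_{L^1}>\e$. Fix $b$ and $\eta$ such that Lemma \ref{lem:touch} applies to $\kappa$, and let $L$ be the corresponding length.

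With $h=r-s$ and $|\xi|=2\sqrt{rs}\sin(\vartheta/2)$ we have $|x-y|^2=h^2+|\xi|^2$. In these coordinates the surface measure on $\{|y|=s\}$ is $(1+o(1))\,d\xi$ as $r\to\infty$, uniformly for $h,|\xi|\le b$. So there is $a_0\ge2L$ such that, for $a\ge a_0$ and $a'\in I=[a-L,a]$,
\[
S(a')\le|\partial B_{a'}|\,\Big(\frac\e2\rho(a')^2-A_\kappa[\rho1_I](a')\Big).
\]
Here $\rho$ is regarded as a function of the radius. By Lemma \ref{lem:touch}, $S(a')\le0$ for some $a'\in I$. Now let $f$ approximate $1_{(a',a)}$ in \eqref{eq:decomp}. Since $\tau\ge0$, we get
\[
S(a)\le\int_{a-L<|x|<a}\Big(\rho|v|+C\frac{\rho^2}{|x|}\Big)dx\qquad\text{for }a\ge a_0.
\]
For $a<a_0$ we use $S(a)\le\frac\e2|\partial B_a|\rho(a)^2$. With $f=rw$ and \eqref{eq:absorb}, it follows that
\[
\int_0^\infty f'S\,da\le C\int w\rho|v|+\eta'N+C_{\eta'}.
\]
We add this to \eqref{eq:step3}, insert \eqref{eq:step1}, and take $\eta'$ small.
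\end{proof}

The velocity term in Lemma \ref{lem:virial} is controlled by a weighted energy.

\begin{lemma}\label{lem:weighted}
Let $\mathcal E=E[w\rho]$ and $D_w=\int w^2\rho|v|^2$. For every $\eta>0$,
\[
\mathcal E'\le-\frac14D_w+\eta N+C_\eta(1+D),\qquad-\eta\int\phi\rho-C_\eta\le\mathcal E\le\frac\e2R^pN.
\]
\end{lemma}

\begin{proof}
Since $\rho$ is bounded, locally in time we have $\partial_t\rho\in L^2(H^{-1})$ and $(\rho-\delta)_+\in L^2(H^1)$ for $\delta>0$. The usual chain rule \cite{AL} thus applies to $\int w^2(\rho-\delta)_+^2$. Letting $\delta\to0$, we obtain $\mathcal E'=-D_w+\int\rho v\cdot wY$, where
\[
Y=2\e\rho\nabla w-\frac{\nabla w}w\,G*(w\rho)+\int\nabla G(x-y)\,(w(x)-w(y))\,\rho(y)\,dy.
\]
By \eqref{eq:split} and (G3),
\begin{equation}\label{eq:Y}
G*(w\rho)\le Cw\bar u+C,\qquad|Y|\le C\frac w{\jap x}(\rho+\bar u)+C.
\end{equation}
Hence, with $W=w^2\jap x^{-2}$,
\[
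\mathcal E'\le-\frac12D_w+C\int W\rho\,(\rho^2+\bar u^2)+C.
\]
On $B=B(z,\ell)$ we have $n(z)\le C\bar u$ and $|\nabla\rho^{3/2}|^2\le C\rho(|v|^2+\bar u^2)$. The Poincar\'e inequality gives
\[
\int_B\rho^3\le C\int_B|\nabla\rho^{3/2}|^2+Cn^3\le C\int_B\rho\,(|v|^2+\bar u^2).
\]
We multiply by $W(z)$ and integrate, and find
\[
\mathcal E'\le-\frac12D_w+C\int W\rho|v|^2+C\int W\rho\bar u^2+C.
\]
By \eqref{eq:absorb}, the second term on the right is at most $\frac14D_w+CD$. By \eqref{eq:ubar}, $W\bar u\le Cw\jap x^{p-d-1}$. Since $p<d+1$, \eqref{eq:absorb} bounds the third term by $\eta N+C_\eta$. This proves the first inequality.

The upper bound for $\mathcal E$ is clear. Finally, \eqref{eq:Y} and \eqref{eq:ubar} give $-\mathcal E\le C\int w\jap x^{p+1-d}\rho$, and $p+1-d<2$. This gives the lower bound.
\end{proof}

\begin{thm}[Radial solutions]\label{thm:radial}
Let $d\ge2$, $m=2$, $\e<\|G\|_{L^1}$, and let {\rm(G1)--(G3)} hold. Then every radial solution which is bounded on bounded time intervals converges to $\rho_\infty$ in $L^1\cap L^2$ as $t\to\infty$.
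\end{thm}

\begin{proof}
Let $\Theta(s)=s$ for $s\le0$ and $\Theta(s)=R^p\log(1+R^{-p}s)$ for $s\ge0$. By Lemma \ref{lem:weighted}, $c/(1+N)\le\Theta'(\mathcal E)\le1$. Since $\int w\rho|v|\le\sqrt{D_w}$, Lemma \ref{lem:virial} and Young's inequality give
\[
\frac d{dt}\int\phi\rho\le\frac\Lambda4\,\Theta'(\mathcal E)D_w-cN+C
\]
for some constant $\Lambda$. We apply Lemma \ref{lem:weighted} with $\eta$ small. Then $H=\int\phi\rho+\Lambda\Theta(\mathcal E)$ satisfies
\[
H'\le-cN+C(1+D),\qquad H\ge\frac12\int\phi\rho-C,\qquad H(0)\le CR^p\log R.
\]
We integrate up to $T=R^{p+1}$ and find a time $t_R\in[T/2,T]$ at which $N\le C$ and $\int\phi\rho\le CT$. For $R_0<R$ it follows that
\[
\int_{R_0<\jap x<R}\rho(t_R)\le C\Big(\int_{\jap x>R_0}k\Big)^{1/2},\qquad\int_{\jap x\ge R}\rho(t_R)\le\frac{CT}{R^{p+2}}=\frac CR.
\]
So the sequence $\rho(t_R)$, $R=2,3,\dots$, is tight. By Lemma \ref{lem:compact} and Theorem \ref{thm:known}, $E[\rho(t)]\to E[\rho_\infty]$.

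Now take any $t_n\to\infty$ such that $\rho(t_n)$ converges weakly in $L^2$. Let $\rho_*$ be the limit and $M\le1$ its mass. The potentials $G*\rho(t_n)$ converge locally uniformly and obey \eqref{eq:ubar}, so the interaction energies converge. By lower semicontinuity and homogeneity,
\[
E[\rho_\infty]\ge E[\rho_*]\ge M^2E[\rho_\infty].
\]
As $E[\rho_\infty]<0$, we get $M=1$, so $\rho(t_n)$ is tight. By Lemma \ref{lem:compact} a subsequence converges in $L^1\cap L^2$ to a radial steady state, which must be $\rho_\infty$.
\end{proof}

\section{Large time behavior in the $1$-$d$ case}\label{sec:stationary}\label{sec:one}

In this section $d=1$, and we assume only (G1), (G2) and \eqref{eq:range}. Since $2\int_0^\infty r\gamma\,dr=\|G\|_{L^1}$, Lemma \ref{lem:touch} applies to $\kappa=\gamma$. We write $A=A_\gamma$ and fix the corresponding length $L$.

For $\rho\in\pp$ we define the stress
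\[
\sigma=P(\rho)-A[\rho].
\]
Since $G'$ is odd, $A[\rho](x)=\int_{-\infty}^x\rho\,G'*\rho$, and this vanishes at $\pm\infty$. So if $P(\rho)\in W^{1,1}$, then $\rho$ is continuous and
\begin{equation}\label{eq:stress}
\sigma'=-\rho v,\qquad\sigma(\pm\infty)=0.
\end{equation}
Likewise, $\rho\in\pp$ is a steady state if and only if $P(\rho)=A[\rho]$.

In general $\sigma$ is only of order $\sqrt D$, which need not be integrable in time. The key point is that it is bounded above by a multiple of $D$ wherever there is mass at a distance larger than $L$. Set
\[
\gamma_*(r)=\min_{[r-L,r]}\gamma\quad(r>L),\qquad\beta_\pm(x)=\int_L^\infty\gamma_*(r)\,\rho(x\pm r)\,dr.
\]

\begin{lemma}[Stress estimate]\label{lem:stress}
Let $\rho\in\pp$ with $P(\rho)\in W^{1,1}$. Then for all $x\in\R$
\[
4\beta_-(x)\sigma(x)\le\int_{x-L}^x\rho v^2,\qquad4\beta_+(x)\sigma(x)\le\int_x^{x+L}\rho v^2.
\]
\end{lemma}

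\begin{proof}
By reflection it suffices to prove the first inequality. Let $I=[x-L,x]$, let $y\in I$ be given by Lemma \ref{lem:touch} for $f=\rho$, and put $M=\int_y^x\rho$. Pairs of points $(y',z')$ with $y'<x-L$ and $y<z'<x$ contribute to $A[\rho](y)$ but not to $A[\rho1_I](y)$. For such pairs $\gamma(z'-y')\ge\gamma_*(x-y')$. Therefore $\sigma(y)\le-\beta_-(x)M$. By \eqref{eq:stress} and the Cauchy--Schwarz inequality,
\[
\sigma(x)\le-\beta_-(x)M+\Big(M\int_I\rho v^2\Big)^{1/2}.
\]
Multiply by $4\beta_-(x)$ and use $4ab\le4a^2+b^2$ with $a=\beta_-(x)\sqrt M$.
\end{proof}

Let $\Phi$ be the even convex function with $\Phi(0)=\Phi'(0)=0$ and $\Phi''=1_{\{L+1\le|x|\le L+2\}}$. Then $|x|-L-2\le\Phi(x)\le|x|$. Set
\[
\mathcal F[\rho]=\iint\Phi(x-y)\rho(x)\rho(y)\,dxdy,\qquad\gamma_0=\min_{[1,L+2]}\gamma.
\]

\begin{prop}[A Lyapunov functional]\label{prop:lyap}
Along every solution, $\mathcal F+\frac L{\gamma_0}E$ is nonincreasing. If the center of mass is zero, then for all $t\ge0$
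\begin{equation}\label{eq:moment}
\int|x|\rho(t)\,dx\le M_1:=2\int|x|\rho_0\,dx+\frac L{\gamma_0}\Big(E[\rho_0]+\frac{g(0)}2\Big)+L+2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:stress}, for a.e.\ $t$,
\[
\frac d{dt}\mathcal F[\rho]=2\int(\Phi'*\rho)\,\rho v=2\int(\Phi''*\rho)\,\sigma.
\]
For $L+1\le r\le L+2$ we have $\gamma_*(r)\ge\gamma_0$, so $0\le\gamma_0\,\Phi''*\rho\le\beta_-+\beta_+$. Lemma \ref{lem:stress} gives
\[
\frac d{dt}\mathcal F[\rho]\le\frac1{2\gamma_0}\int_\R\int_{x-L}^{x+L}\rho v^2\,dy\,dx=\frac L{\gamma_0}D.
\]
Together with \eqref{eq:energy}, this proves the first claim. The second one follows because, by Jensen's inequality, $\int|x|\rho\le\iint|x-y|\rho(x)\rho(y)\le\mathcal F[\rho]+L+2$.
\end{proof}

We turn to the steady states. For smoother kernels the next proposition is contained in \cite{BDF} when $m=2$, and in \cite{Bed,CHVY,DYY} when $m>2$. We give a direct proof which covers all kernels considered here.

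\begin{prop}\label{prop:steady}
There is exactly one steady state $\rho_\infty$ with zero center of mass. It is even, nonincreasing on $x>0$, supported in $[-L/2,L/2]$, and it minimizes $E$ on $\pp\cap L^m$.
\end{prop}

\begin{proof}
\emph{Support.} Let $P(\rho)=A[\rho]$. Since $\gamma>0$, we have $\rho(x)>0$ exactly when there is mass on both sides of $x$. So $\{\rho>0\}$ is an open interval. If it contained a closed interval $I$ of length $L$, then $A[\rho]>A[\rho1_I]$ on $I$. This would contradict Lemma \ref{lem:touch}. Hence $\{\rho>0\}=(\alpha,\omega)$ with $\omega-\alpha\le L$. On this interval $\frac\e{m-1}(\rho^{m-1})'=G'*\rho$, and $G'*\rho$ is continuous on $\R$. Therefore
\begin{equation}\label{eq:edge}
\lim_{x\downarrow\alpha}\frac{\rho(x)^{m-1}}{x-\alpha}=\frac{m-1}\e\int_\alpha^\omega\gamma(z-\alpha)\rho(z)\,dz>0,
\end{equation}
and similarly at $\omega$.

\emph{Uniqueness.} Let $\rho_1,\rho_2$ be steady states, positive on the intervals $I_1,I_2$. After relabeling and translating, we may assume $I_1\subset I_2$. Let $t=\inf_{I_1}\rho_2/\rho_1$. Then $0\le t\le1$, because both masses are one. Suppose that $\rho_2\not\equiv t\rho_1$. At every $y\in I_1$, the nonnegative function $\rho_2-t\rho_1$ has mass on at least one side, and $\rho_2$ has mass on both sides. Hence
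\[
P(\rho_2(y))=A[\rho_2](y)>t^2A[\rho_1](y)=t^2P(\rho_1(y))\ge P(t\rho_1(y)),
\]
where the last step uses $m\ge2$. So $\rho_2/\rho_1>t$ on $I_1$. At an endpoint of $I_1$ which lies in $I_2$, the ratio tends to infinity. At a common endpoint, \eqref{eq:edge} shows that $(\rho_2/\rho_1)^{m-1}$ has a limit larger than $t\ge t^{m-1}$. Thus the infimum is larger than $t$, a contradiction. Therefore $\rho_2=t\rho_1$, and $t=1$.

\emph{Existence.} Let $R\ge L/2$. By the direct method, $E$ has a minimizer $\rho$ among the densities in $\pp\cap L^m$ supported in $[-R,R]$. By Riesz's rearrangement inequality \cite{LL}, we may take it even and nonincreasing on $x>0$. Its Euler--Lagrange equation is $\frac\e{m-1}\rho^{m-1}=(G*\rho-c)_+$ on $[-R,R]$, for some constant $c$. Hence $\sigma$ is constant on $[-R,R]$. This constant is nonnegative because $A[\rho](R)=0$, and it is nonpositive by Lemma \ref{lem:touch}. So $\rho$ is a steady state. By uniqueness it does not depend on $R$. It therefore minimizes $E$ among compactly supported densities and, by truncation, on all of $\pp\cap L^m$.
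\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $d=1$ and let $G$ satisfy {\rm(G1)} and {\rm(G2)}. Assume that either $m=2$ and $\e<\|G\|_{L^1}$, or $m>2$. Then \eqref{eq:evo} has a unique steady state $\rho_\infty$ with unit mass and zero center of mass. Moreover, for every solution $\rho$,
\begin{itemize}
\item the first moment of $\rho(t)$ is bounded uniformly in time,
\item $E[\rho(t)]\to E[\rho_\infty]=\min E$ as $t\to\infty$,
\item there is $x_\infty\in\R$ such that $\rho(t)\to\rho_\infty(\cdot-x_\infty)$ in $L^1\cap L^m$ as $t\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that the center of mass of $\rho_0$ is zero. By \eqref{eq:moment} the whole trajectory is tight. By Lemma \ref{lem:compact} and Proposition \ref{prop:steady}, the energy converges to $E[\rho_\infty]$. Moreover, every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)\to\rho_\infty(\cdot-\xi)$ in $L^1\cap L^m$, for some $\xi$ with $|\xi|\le M_1$. It remains to show that $\xi$ does not depend on the sequence.

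Let $a=2M_1+L+1$. At every time, at least half of the mass lies in $[-2M_1,2M_1]$. Hence $\beta_-(a)$ and $\beta_+(-a)$ are at least $\frac12\min_{[1,2a]}\gamma$, and Lemma \ref{lem:stress} gives $\sigma(\pm a)\le CD$. By \eqref{eq:stress}, the nonnegative functions
\[
Q_\pm(t)=\int(\pm x-a)_+\,\rho(t)\,dx
\]
satisfy $Q_\pm'=\sigma(\pm a)\le CD$. Since $D$ is integrable in time, both have a limit as $t\to\infty$. Let $T_a(x)=\max\{-a,\min\{x,a\}\}$. The center of mass is zero, so
\[
\int T_a\,\rho(t)\,dx=Q_-(t)-Q_+(t),
\]
and this converges to some $x_\infty$. Along the subsequence above the left side tends to $\xi$, because $\rho_\infty(\cdot-\xi)$ is supported in $[-a,a]$. Thus $\xi=x_\infty$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions are left open. First, $x_\infty$ equals the center of mass of $\rho_0$ if the solution is even, or if the first moments of $\rho(t)$ are uniformly integrable. In general we have not excluded that a vanishing amount of mass carries part of the first moment to infinity. Second, we expect that every solution converges for $d\ge2$ as well, but we have proved this only in the radial case. Proposition \ref{prop:lyap} does not carry over directly, since for $d\ge2$ a convex function which grows at infinity cannot have a compactly supported Hessian.
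\end{remark}

\end{document}
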